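\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\tp}{\tilde p}
\newcommand{\En}{\mathcal E}
\newcommand{\PP}{\ensuremath{\llbracket\textit{PP}\rrbracket}}
\allowdisplaybreaks

\begin{document}

\title[Parker's heliosphere problem]{Non-existence of Parker's heliosphere for steady 3-d full Euler flows in a subsonic interstellar stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
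In Parker's 1961 model of the heliosphere, a supersonic stellar wind crosses a termination shock, is turned by a subsonic interstellar stream, and leaves through a tail of bounded width. We prove that the steady three-dimensional full Euler system has no solution of this kind when the wind is spherically symmetric. The result holds at every positive subsonic Mach number. It assumes no symmetry of the solution, no regularity of the shocked wind and no rate of convergence at infinity. The obstruction is a solvability condition: the wind must already carry the momentum of the tail when it leaves the star. We also construct exact solutions of Parker's type for certain winds that are arbitrarily close to a spherical one and do carry this momentum. Finally, for tails that are allowed to widen and have no net pressure deficit, we show that a shortfall $D>0$ of momentum forces the radius $h$ of the tail at distance $z$ to satisfy $\limsup h^4z^{-2}\log z\ge 8D/(\pi\rho_\infty U^2)$, where $\rho_\infty$ and $U$ are the density and the speed of the stream. This is the rate, with the constant, of the Levinson--Gurevich law for cavities.
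\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the steady interaction between the supersonic wind of a star and a uniform subsonic stream of interstellar gas. Both gases obey the three-dimensional (3-d) full Euler system
\begin{align}
&\di(\rho u)=0,\label{E1}\\
&\di(\rho u\otimes u)+\nabla p=0,\label{E2}\\
&\di\Big(\rho u\Big(\frac{|u|^2}2+\frac{\gamma p}{(\gamma-1)\rho}\Big)\Big)=0.\label{E3}
\end{align}
Here $\rho$ is the density, $u$ the velocity, $p$ the pressure and $\gamma>1$ the adiabatic exponent. The speed of sound is $c=\sqrt{\gamma p/\rho}$.

The classical description of this interaction is due to Parker \cite{Parker}. As a question about \eqref{E1}--\eqref{E3}, it can be put as follows.
\begin{quotation}
Given a spherically symmetric supersonic wind and a uniform subsonic stream at infinity, find a steady flow in which the wind becomes subsonic across a closed shock front (the termination shock), stays separated from the interstellar gas by a contact discontinuity (the heliopause), and escapes downstream, at the ambient pressure, through a tail of bounded width.
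\end{quotation}
Parker gave an approximate solution for a small Mach number $M$ of the stream. He took the shock to be a sphere and the flow outside it to be incompressible and irrotational, so that the heliopause is a Rankine half-body. This picture is a standard one in heliospheric physics. It has been refined \cite{SN}, simulated \cite{SPH} and used as the background of further models \cite{RKF}; see \cite{Zank} for a survey, and \cite{BKK} for the different case of a supersonic stream. To our knowledge, it has not been decided whether the Euler system has a solution of this form.

We show that it has none, however small $M$ is. The deciding quantity is the \emph{thrust} $T$ of the wind, by which we mean the momentum in the direction of the stream that the star emits per unit time. A spherical wind has $T=0$. The argument has three steps.

\begin{enumerate}
\item[$\underline{Step\ 1:}$] For small $M$ we construct exact solutions with Parker's geometry. Their winds differ from a spherical wind by $O(M)$, and their thrust is positive. So the shock, the stagnation point and the contact discontinuity are not in themselves an obstruction.

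\item[$\underline{Step\ 2:}$] We derive a solvability condition for every flow whose tail has bounded width. If the pressure in the tail tends to the ambient pressure, the condition says that $T$ equals the momentum flux in the tail. That flux is positive, because the tail carries all the mass lost by the star. Hence there is no solution with $T=0$.

\item[$\underline{Step\ 3:}$] We let the tail widen, and show that a shortfall of thrust can be made up only if its radius reaches the order $z^{1/2}(\log z)^{-1/4}$ at arbitrarily large distances $z$.
\end{enumerate}

The formal reason behind \emph{Step 2} combines two classical facts about incompressible potential flow. A half-body that becomes cylindrical has no drag \cite{PT}, so the stream cannot push the wind downstream. Accordingly, the source inside a Rankine half-body must supply momentum as well as mass, which is Lagally's theorem \cite{Lagally}. A supersonic source cannot adjust to this demand, since no signal from the stream reaches it. The momentum in question is only $O(M)$, which is the size of the terms that Parker's approximation neglects at the shock. But it is the whole momentum of the tail.

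A proof has to deal with two difficulties.
\begin{itemize}
\item The interstellar flow solves a quasilinear equation outside an unknown unbounded set, and no rate of convergence at infinity is given. The far-field expansions that are known for bounded obstacles are therefore unavailable.
\item When the tail widens, the transverse motion of the interstellar gas does produce a drag. We have to bound the energy of this motion by the width of the tail alone, although the heliopause may oscillate and the flow inside it is only a weak solution.
\end{itemize}
For the first, an iteration of Campanato type \cite{Campanato} gives a rough decay estimate, and a blow-down argument then confines the energy of the disturbance to a thin neighbourhood of the tail. For the second, we combine the virial identity for the transverse momentum with the conservation of interstellar mass. This produces a positive quadratic form in the disturbance and a single term on the heliopause. That term is controlled by a logarithmic trace inequality, and the best constant in Hardy's inequality gives the constant in our bound.

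We now recall the closest earlier work. Spherical transonic shocks are described by Courant--Friedrichs \cite{CF}, and the multidimensional theory in nozzles goes back to Chen--Feldman \cite{ChF}. In bounded shells with a prescribed exit pressure, local uniqueness and stability of spherical shocks for the full Euler system were studied by Chen--Yuan \cite{CY}, Liu--Xu--Yuan \cite{LXY} and Weng \cite{Weng}. Fang--Xin \cite{FX} used an integral solvability condition to locate a shock in an almost flat nozzle. In these problems walls or an exit can absorb momentum, whereas Parker's problem has neither. D'Alembert's paradox for 3-d subsonic flow past a bounded body was proved by Finn--Gilbarg \cite{FG}. The rate $z^{1/2}(\log z)^{-1/4}$ and its relation to the drag were found by Levinson \cite{Levinson} and Gurevich \cite{Gurevich} for axisymmetric cavities and half-bodies in an incompressible fluid, under assumptions on the form of the profile; see also \cite{Gilbarg}. \emph{Step 3} is a one-sided version of their law for a compressible stream and a tail that contains moving gas.

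The paper is arranged as follows. Section 2 formulates the problem and states the theorems. Section 3 carries out \emph{Step 1}. Section 4 contains the estimates for the interstellar flow. They are used in Section 5 for \emph{Step 2} and in Section 6 for \emph{Step 3}.

\section{Formulation of the problem and main theorems}

\subsection{Free boundary problem for a wind in a subsonic stream}
We write $x=(x',z)\in\R^2\times\R$ and $u=(u',u_3)$, and denote by $(r,\theta)$ the polar coordinates of $x'$. The ball $\{|x|<R\}$ is $B_R$. The interstellar state is $(\rho_\infty,Ue_3,p_\infty)$, and its Mach number satisfies
\[
0<M:=U\sqrt{\frac{\rho_\infty}{\gamma p_\infty}}<1 .
\]
A \emph{wind} is a smooth state $W=(\rho,u,p)$ on a sphere $\{|x|=a_0\}$ with $u\cdot n>c$, where $n=x/|x|$. Its mass flux and its thrust are
\begin{equation}\label{QT}
Q:=\int_{|x|=a_0}\rho\,u\cdot n\dif S>0,\qquad
T:=\int_{|x|=a_0}(\rho u_3\,u\cdot n+pn_3)\dif S .
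\end{equation}

\begin{defn}\label{def}
A \emph{wind flow} consists of bounded functions $(\rho,u,p)$ on $\{|x|>a_0\}$ with $\rho,p>0$, and a closed set $H\subset\R^3$ that contains a neighbourhood of $\overline{B_{a_0}}$, with the following properties.
\begin{enumerate}
\item $(\rho,u,p)$ is a weak solution of \eqref{E1}--\eqref{E3}. It is $C^1$ near the sphere $\{|x|=a_0\}$, and equals $W$ on it.
\item In $E:=\R^3\setminus H$, the entropy and the Bernoulli function have their interstellar values, and
\begin{equation}\label{pot}
u=Ue_3+\nabla\varphi,\qquad \varphi\in C^2(E),\qquad \nabla\varphi\to0\ \text{ as }|x|\to\infty\text{ in }E .
\end{equation}
\item No interstellar gas crosses $\partial H$, that is,
\begin{equation}\label{slip}
\di(\mathbf 1_E\,\rho u)=0\quad\text{in }\mathcal D'(\R^3).
\end{equation}
\end{enumerate}
\end{defn}

The set $H$ is the heliosphere and $\partial H$ is the heliopause. Property (2) expresses that the interstellar gas comes from a uniform state and meets no shock. When $\partial H$ is smooth, \eqref{slip} is the slip condition. The cross-sections of the tail are
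\[
\Sigma_z:=\{x'\in\R^2:(x',z)\in H\}.
\]
Limits of measurable functions are understood as essential limits. Parker's problem is the following.

\medskip
\noindent\PP: Given $W$ and the interstellar state, find a wind flow such that
\begin{align}
&H\subset\{r\le b,\ z\ge-b\}\quad\text{for some }b>0,\label{cyl}\\
&p\to p_\infty\quad\text{uniformly in $H$ as }z\to+\infty .\label{pinf}
\end{align}

\begin{rem}
The formulation does not prescribe the number or the shape of the shocks in $H$, and it imposes no regularity on $\partial H$. It therefore includes the piecewise smooth flows with one termination shock described in Section 1.
\end{rem}

\subsection{Step 1: Solutions for nearly spherical winds}
A spherically symmetric wind $\overline W$ generates a radial supersonic flow in $\{|x|\ge a_0\}$. A spherical shock can be placed in it at any radius $a_s>a_0$. Behind the shock the flow is radial and subsonic, and it comes to rest at infinity \cite{CF}. We denote its limiting pressure by $\overline P(a_s)$.

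\begin{thm}\label{thm:ex}
Let $\overline W$ be spherically symmetric, and let $p_\infty=\overline P(a_s)$ for some $a_s>a_0$. There are constants $M_0,C>0$ with the following property. For every interstellar state with this pressure and with $0<M\le M_0$, there is a wind $W$ with
\[
\|W-\overline W\|_{C^2}\le CM,\qquad 0<T\le CM,
\]
for which \PP\ has a piecewise smooth axisymmetric solution. The only shock of this solution is the sphere $\{|x|=a_s\}$. It satisfies the entropy condition, the flow outside it is subsonic, and the heliopause is a smooth surface.
\end{thm}

\subsection{Step 2: The solvability condition and non-existence}

\begin{thm}\label{thm:thrust}
Every wind flow that satisfies \eqref{cyl} obeys
\begin{align}
&\lim_{R\to\infty}\frac1R\int_R^{2R}\!\!\int_{\Sigma_z}\big(p-p_\infty+\rho u_3^2\big)\dif x'\dif z=T,\label{id1}\\
&\lim_{R\to\infty}\frac1R\int_R^{2R}\!\!\int_{\Sigma_z}\Big(p-p_\infty+\frac12\rho|u'|^2\Big)\dif x'\dif z=0 .\label{id2}
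\end{align}
\end{thm}

The main theorem is a consequence of \eqref{id1}.

\begin{thm}\label{thm:main}
Let $0<M<1$. If $T\le0$, then \PP\ has no solution. In particular, it has no solution for a spherically symmetric wind, or for any wind that is invariant under the reflection $x\mapsto-x$.

The same is true if \eqref{pinf} is replaced by the condition that $|u'|\le\Lambda|u_3|$ in $H$ for large $z$, with a constant $\Lambda<\sqrt2$.
\end{thm}

\begin{rem}
Without any condition on the flow in the tail, \eqref{id1} and \eqref{id2} show that $T$ is the mean value of $\int_{\Sigma_z}\rho(u_3^2-\frac12|u'|^2)\dif x'$. So a tail of bounded width with $T=0$ would need a large swirl, or another transverse motion, with twice the kinetic energy of the axial motion.
\end{rem}

\subsection{Step 3: Growth of the tail}
We now drop \eqref{cyl}. We assume instead that there are $z_0>a_0$ and a positive $C^1$ function $h(z,\theta)$, $2\pi$-periodic in $\theta$, such that
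\begin{equation}\label{graph}
H\cap\{z\le z_0\}\ \text{is bounded},\qquad H\cap\{z\ge z_0\}=\{z\ge z_0,\ r\le h(z,\theta)\}.
\end{equation}
Put $h_*(z):=\max_\theta h(z,\theta)$.

\begin{thm}\label{thm:growth}
Consider a wind flow that satisfies \eqref{graph} and
\begin{equation}\label{nodef}
\liminf_{z\to\infty}\int_{\Sigma_z}(p-p_\infty)\dif x'\ge0 .
\end{equation}
Let $J:=\liminf_{z\to\infty}\int_{\Sigma_z}\rho u_3^2\dif x'$. Then
\begin{equation}\label{law}
\limsup_{z\to\infty}\frac{h_*(z)^4\log z}{z^2}\ge\frac{8\,(J-T)}{\pi\rho_\infty U^2}.
\end{equation}
\end{thm}

The next statement covers the natural case in which the wind keeps moving downstream. It involves the stagnation pressure
\[
P:=p\Big(1+\frac{\gamma-1}2\,\frac{|u|^2}{c^2}\Big)^{\frac\gamma{\gamma-1}} .
\]

\begin{cor}\label{cor}
Consider a wind flow with $T\le0$ that satisfies \eqref{pinf} and \eqref{graph}. Suppose that in $H\cap\{z\ge z_0\}$ the flow is $C^1$ up to the boundary, $u_3>0$, $|u'|/u_3$ is bounded, and $P\not\equiv p_\infty$. Then \eqref{nodef} holds and $J>0$. Consequently
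\[
\limsup_{z\to\infty}\,h_*(z)\,z^{-1/2}(\log z)^{1/4}>0 .
\]
\end{cor}

\begin{rem}
The condition $P\not\equiv p_\infty$ is part of Parker's picture. The pressure at the stagnation point on the heliopause exceeds $p_\infty$, and hence so does the stagnation pressure of the wind that passes near it.
\end{rem}

\begin{rem}
For a cavity behind an obstacle with drag $D$, one has $J=0$ and $T=-D$. The Levinson--Gurevich law is then \eqref{law} with equality. We do not prove that a steady flow with a widening tail exists for a spherical wind. Theorem \ref{thm:growth} is a necessary condition for such a flow.
\end{rem}

\section{Solutions of Parker's type for nearly spherical winds}

To prove Theorem \ref{thm:ex}, we construct the flow from the outside in: first the subsonic flow, then the heliopause, and last the shock and the supersonic wind. In this section $t=|x|$, and $\vartheta\in[0,\pi]$ is the angle between $x$ and $e_3$.

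\subsection{The subsonic flow}
Bernoulli's law for the gas behind the spherical shock gives the density, pressure and sound speed as functions $\rho_*(q)$, $p_*(q)$, $c_*(q)$ of the speed $q$. They are smooth in $q^2$, and $p_*(0)=p_\infty$. The radial subsonic flow has a potential $\Phi_0(t)$ for which $t^2\rho_*(\Phi_0')\Phi_0'$ is a positive constant. It extends as a strictly subsonic flow to $\{t\ge a_1\}$ for some $a_1\in(a_0,a_s)$, and $\nabla^k\Phi_0=O(t^{-1-k})$ for $k\ge1$.

\begin{lem}\label{lem:pot}
For small $\varepsilon>0$, the equation
\begin{equation}\label{poteq}
\di\big(\rho_*(|\nabla\Phi|)\nabla\Phi\big)=0\quad\text{in }\{t>a_1\}
\end{equation}
has a smooth, subsonic, axisymmetric solution $\Phi=\Phi_0+\varepsilon z+v$ with
\begin{equation}\label{vest}
|\nabla^kv|\le C\varepsilon\,t^{-\frac12-k},\qquad k=0,1,2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_\sigma$ be the usual weighted H\"older space on $\{t\ge a_1\}$ of functions that are $O(t^{-\sigma})$, each derivative decaying faster by one power of $t$. Put
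\[
\mathcal X=\{v\in C^{2,\alpha}_{1/2}:v=0\text{ on }t=a_1\},\qquad\mathcal Y=C^{0,\alpha}_{5/2}.
\]
The left side of \eqref{poteq} is $\mathcal F(\varepsilon,v)=a^{ik}(\nabla\Phi)\,\partial_{ik}(\Phi_0+v)$, where $a(\xi)=\rho_*(|\xi|)\big(I-\xi\otimes\xi/c_*^2(|\xi|)\big)$. Since $\nabla^2\Phi_0\in\mathcal Y$, the map $\mathcal F$ is smooth from a neighbourhood of $(0,0)$ in $\R\times\mathcal X$ into $\mathcal Y$, and $\mathcal F(0,0)=0$.

Its derivative in $v$ at $(0,0)$ is the uniformly elliptic operator $Lv=\di(a(\nabla\Phi_0)\nabla v)$. The radial eigenvalue $\kappa(t)$ of $a(\nabla\Phi_0)$ lies between two positive constants. The function
\[
\Theta(t)=\int_t^\infty\frac{\dif\tau}{\tau^{3/2}\kappa(\tau)}
\]
is therefore comparable to $t^{-1/2}$, and $L\Theta=t^{-2}(t^2\kappa\Theta')'=-\frac12t^{-5/2}$. Solve the Dirichlet problem on large annuli, with $\Theta$ as a barrier, and apply the scaled Schauder estimates \cite[Chapter 6]{GT}. This shows that $L:\mathcal X\to\mathcal Y$ is onto. It is injective by the maximum principle.

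The implicit function theorem gives a locally unique solution $v$ with $\|v\|_{\mathcal X}\le C\varepsilon$. It is axisymmetric by uniqueness and smooth by elliptic regularity. The flow is subsonic because $|\nabla\Phi-\nabla\Phi_0|\le C\varepsilon$.
\end{proof}

\subsection{The heliopause}

\begin{lem}\label{lem:hp}
For small $\varepsilon>0$ there is a closed set $H$ which contains a neighbourhood of $\overline{B_{a_s}}$, satisfies \eqref{cyl}, and is bounded by a smooth surface to which $\nabla\Phi$ is tangent.
\end{lem}

\begin{proof}
Write $\rho_*$ for $\rho_*(|\nabla\Phi|)$, and define the stream function
\[
\Psi(t,\vartheta)=-t^2\int_\vartheta^\pi\rho_*\,\partial_t\Phi\,\sin\vartheta'\dif\vartheta' .
\]
By \eqref{poteq}, $\partial_t\Psi=-\rho_*\sin\vartheta\,\partial_\vartheta\Phi$. Hence $\Psi$ is constant along streamlines, and in cylindrical coordinates $\partial_r\Psi=r\rho_*\partial_z\Phi$.

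The function $\partial_\vartheta v$ vanishes at $\vartheta=0$ and $\vartheta=\pi$, so \eqref{vest} gives $|\partial_\vartheta v|\le C\varepsilon t^{-1/2}\sin\vartheta$. Also $\partial_\vartheta\Phi=-\varepsilon t\sin\vartheta+\partial_\vartheta v$. Thus there are $a_2>a_s$ and $c_1>0$, independent of $\varepsilon$, such that
\begin{align}
&\partial_t\Psi\ge c_1\varepsilon t\sin^2\vartheta&&\text{for }t\ge a_2,\label{mon1}\\
&\partial_r\Psi\ge c_1\varepsilon r&&\text{for }z\ge a_2 .\label{mon2}
\end{align}
In \eqref{mon2} we used that $\partial_z\Phi_0\ge0$ for $z\ge0$.

The quotient $G=\Psi/\sin^2\vartheta$ is smooth off the positive $z$-axis, as one sees by using $\cos\vartheta'$ as the variable of integration. For small $\varepsilon$ we have $\partial_t\Phi>0$ on $\{a_1\le t\le a_2\}$, so $G<0$ there. By \eqref{mon1}, on each ray with $\vartheta\in(0,\pi]$ the function $G$ has exactly one zero $t=\mathcal R(\vartheta)>a_2$, and this zero is simple. The zeros therefore form a smooth stream surface. On the positive $z$-axis $\Psi$ is a negative constant, so $\mathcal R(\vartheta)\to\infty$ as $\vartheta\to0$.

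Let $H$ be the union of $\{t\le\mathcal R(\vartheta)\}$ and the positive $z$-axis. Since $\mathcal R$ is bounded on $[\pi/4,\pi]$, the set $H\cap\{z\le a_2\}$ is bounded. For $z\ge a_2$ the section $\Sigma_z$ is $\{\Psi\le0\}$. By \eqref{mon2} it is a disc of radius at most $C\varepsilon^{-1/2}$. This gives \eqref{cyl}.
\end{proof}

\subsection{The shock and the supersonic wind}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
There are three steps.

\emph{Step 1: the state at infinity.} Choose $\varepsilon$ with $\varepsilon/c_*(\varepsilon)=M$, so that $\varepsilon$ is comparable to $M$. Put $\lambda=p_\infty/p_*(\varepsilon)=1+O(M^2)$ and $\mu=U/\varepsilon$. In $\{t>a_s\}$ define
\[
(\rho,u,p)=\begin{cases}(\lambda\rho_*,\ \nabla\Phi,\ \lambda p_*)&\text{in }H,\\ (\lambda\mu^{-2}\rho_*,\ \mu\nabla\Phi,\ \lambda p_*)&\text{in }E,\end{cases}
\]
where $\rho_*$ and $p_*$ are evaluated at $|\nabla\Phi|$. Both triples solve \eqref{E1}--\eqref{E3}. This rescaling is the substitution principle of Munk--Prim \cite{MP}. On $\partial H$ the pressure is continuous and the normal velocity vanishes on both sides. So we have a weak solution, and \eqref{slip} holds.

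As $|x|\to\infty$ we have $p\to p_\infty$. In $E$ the velocity tends to $Ue_3$ and the Mach number tends to $M$, so $\rho\to\rho_\infty$. This verifies \eqref{pinf} and property (2) of Definition \ref{def}.

\emph{Step 2: the shock.} Let $(\rho_+,u_+,p_+)$ be the trace of this flow on $\{t=a_s\}$. By interior estimates, it is within $O(M)$ of the spherical subsonic state in every $C^k$ norm. Put $M_n=u_+\cdot n/c_+$. Define the state ahead of the shock by keeping the tangential velocity and setting
\[
\frac{p_-}{p_+}=\frac{2\gamma M_n^2-(\gamma-1)}{\gamma+1},\qquad
\frac{\rho_+}{\rho_-}=\frac{u_-\cdot n}{u_+\cdot n}=\frac{(\gamma-1)M_n^2+2}{(\gamma+1)M_n^2}.
\]
These formulas solve the Rankine--Hugoniot conditions. For $M=0$ they return the spherical supersonic state. Hence for small $M$ the state $(\rho_-,u_-,p_-)$ is within $O(M)$ of that state in every $C^k$ norm. In particular $0<p_-<p_+$ and $u_-\cdot n>c_-$.

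\emph{Step 3: the wind.} With the entropy $S$ as an unknown, the Euler system takes the symmetric form
\[
\frac{u\cdot\nabla p}{\rho c^2}+\di u=0,\qquad\rho\,u\cdot\nabla u+\nabla p=0,\qquad u\cdot\nabla S=0 .
\]
The matrix in front of $\partial_t$ is positive definite when $u\cdot n>c$. So this is a symmetric hyperbolic system on the unit sphere, with $t$ as the time variable. We use the standard fact that a smooth solution of such a system on a compact time interval persists under smooth perturbations of the data that are small in a high Sobolev norm, and that its change in $C^2$ is bounded by a constant times that norm \cite[Chapter 16]{Taylor}. Solve from $t=a_s$ down to $t=a_0$ with the data $(\rho_-,u_-,p_-)$, and let $W$ be the trace on $\{t=a_0\}$. Then $\|W-\overline W\|_{C^2}\le CM$, and we have a solution of \PP.

Finally, $u\to\varepsilon e_3$ in the tail, and the tail carries the mass flux $Q$. Theorem \ref{thm:thrust}, whose proof does not use this section, gives $T=\varepsilon Q$. Thus $0<T\le CM$.
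\end{proof}

\section{Far field of the interstellar flow}

From now on we divide $\rho$, $u$, $p$ by $\rho_\infty$, $U$, $\rho_\infty U^2$, so that $\rho_\infty=U=1$. We set
\[
\tp=p-p_\infty,\qquad\beta^2=1-M^2,\qquad A=\operatorname{diag}(1,1,\beta^2),
\]
and in $E$ we set $w=\nabla\varphi$ and $m=\rho u-e_3$. Bernoulli's law in $E$ reads
\[
\rho^{\gamma-1}=1-(\gamma-1)M^2\Big(w_3+\frac{|w|^2}2\Big),\qquad p=\frac{\rho^\gamma}{\gamma M^2}.
\]
So $m=m(w)$ and $\tp$ are smooth functions of $w$ near $0$, and
\begin{equation}\label{exp}
m=Aw+O(|w|^2),\qquad\tp=-w_3-\frac12\,w\cdot Aw+O(|w|^3).
\end{equation}
By \eqref{slip}, every compactly supported Lipschitz function $f$ on $\R^3$ satisfies
\begin{equation}\label{mass}
\int_Em\cdot\nabla f\dif x=-\int_E\partial_zf\dif x=\int_H\partial_zf\dif x .
\end{equation}
Throughout this section we assume that, for $\nu=0$ or $\nu=1$ and some $b>0$,
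\begin{equation}\label{par}
H\subset\mathcal P:=\{z\ge-b,\ r^2\le b^2(1+z_+)^\nu\},\qquad z_+=\max\{z,0\}.
\end{equation}
We write
\[
\En(R):=\int_{E\cap B_R}|w|^2\dif x,\qquad\ell:=\{x'=0,\ z\ge0\}.
\]
We also fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{A rough decay estimate}

\begin{lem}\label{lem:rough}
$\En(R)\le CR^{1+\nu}$ for $R\ge1$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ be small. Enlarge $b$ so that $|w|\le\epsilon$ outside $\mathcal P$. The sections of $\mathcal P$ are empty or are discs that grow with $z$. Two points $x,y\notin\mathcal P$ can therefore be joined outside $\mathcal P$ by a path of length at most $3|x-y|$: move the one with the larger $z$ in the direction $-e_3$, and then go around a disc. Hence $\varphi|_{\R^3\setminus\mathcal P}$ has a Lipschitz extension $\tilde\varphi$ to $\R^3$ with $|\nabla\tilde\varphi|\le3\epsilon$.

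Put $\mathcal N(\xi)=m(\xi)-A\xi$. Its Lipschitz constant on $\{|\xi|\le3\epsilon\}$ is $O(\epsilon)$. By \eqref{slip},
\[
\di(A\nabla\tilde\varphi)=\di\big(F-\mathcal N(\nabla\tilde\varphi)\big),\qquad F:=m(\nabla\tilde\varphi)+e_3-\mathbf 1_E\,\rho u .
\]
The field $F$ is bounded and vanishes outside $\mathcal P$. So the mean of $|F|^2$ over $B_R$ is at most $CR^{\nu-2}$.

Let $\xi_R$ be the mean of $\nabla\tilde\varphi$ over $B_R$, and let $\omega(R)^2$ be the mean of $|\nabla\tilde\varphi-\xi_R|^2$ over $B_R$. For $L\ge2$, let $v$ solve $\di(A\nabla v)=0$ in $B_{LR}$ with $v=\tilde\varphi$ on the boundary. Subtract the constant $\mathcal N(\xi_{LR})$ in the equation for $\tilde\varphi-v$, and test with $\tilde\varphi-v$. This gives
\[
\Big(\frac1{|B_{LR}|}\int_{B_{LR}}|\nabla\tilde\varphi-\nabla v|^2\dif x\Big)^{1/2}\le C_1\epsilon\,\omega(LR)+CR^{\frac\nu2-1}.
\]
Here and below $C_1$ depends only on $M$ and $\gamma$. By the interior estimate for constant coefficients, the root mean square oscillation of $\nabla v$ on $B_R$ is at most $C_1/L$ times that on $B_{LR}$. Therefore
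\[
\omega(R)\le C_1\big(L^{-1}+\epsilon L^{3/2}\big)\,\omega(LR)+CR^{\frac\nu2-1}.
\]
Choose $L$, and then $\epsilon$, so that the factor in front of $\omega(LR)$ is at most $\frac12$. Since $\omega$ is bounded, iteration gives $\omega(R)\le CR^{\nu/2-1}$.

We have $|\xi_R-\xi_{2R}|\le C\omega(2R)$, and $\xi_R\to0$ as $R\to\infty$ by \eqref{pot}. Summing over dyadic radii gives $|\xi_R|\le CR^{\nu/2-1}$. Thus $\int_{B_R}|\nabla\tilde\varphi|^2\dif x\le CR^{1+\nu}$. The set $E\cap\mathcal P\cap B_R$ has volume $O(R^{1+\nu})$ and $w$ is bounded on it, so the lemma follows.
\end{proof}

\subsection{Concentration of the energy along the tail}
We call a sequence $(R_n,N_n)$ \emph{admissible} if
\begin{equation}\label{adm}
R_n\to\infty,\qquad N_n\ge R_n,\qquad\En(sR_n)\le CN_ns^{5/2}\quad\text{for all $n$ and all }s\ge1 .
\end{equation}
If $\En(R)\le CR$ for $R\ge1$, then $(R_n,R_n)$ is admissible whenever $1\le R_n\to\infty$. For large $n$, let $c_n$ be the mean of $\varphi$ over the ball with centre $-2R_ne_3$ and radius $R_n$.

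\begin{lem}\label{lem:conc}
Let $(R_n,N_n)$ be admissible. For every compact set $\mathcal K\subset\R^3\setminus\ell$,
\[
\int_{R_n\mathcal K}\Big(|w|^2+\frac{(\varphi-c_n)^2}{R_n^2}\Big)\dif x=o(N_n).
\]
\end{lem}

\begin{proof}
On $E_n=E/R_n$ put $\varphi_n(y)=(R_n/N_n)^{1/2}(\varphi(R_ny)-c_n)$. By \eqref{par}, each compact subset of $\R^3\setminus\ell$ lies in $E_n$ for large $n$. The claim is that $\varphi_n\to0$ in $H^1_{\rm loc}(\R^3\setminus\ell)$.

By \eqref{adm}, the fields $w_n=\mathbf 1_{E_n}\nabla\varphi_n$ satisfy $\int_{B_s}|w_n|^2\dif y\le Cs^{5/2}$ for $s\ge1$. Let $w_*$ be the weak limit in $L^2_{\rm loc}(\R^3)$ of a subsequence. On compact subsets of $\R^3\setminus\ell$, the equation $\di m=0$, together with \eqref{pot} and \eqref{exp}, gives
\begin{equation}\label{resc}
\di(Aw_n+\sigma_n)=0,\qquad|\sigma_n|\le o(1)\,|w_n| .
\end{equation}
Thus $\di(Aw_*)=0$ and $\curl w_*=0$ off $\ell$.

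The cut-off functions $\eta_k=\min\{1,(\log(k^2r))_+/\log k\}$ vanish near the $z$-axis. They tend to $1$ almost everywhere, and $\nabla\eta_k\to0$ in $L^2_{\rm loc}(\R^3)$. Since $w_*\in L^2_{\rm loc}(\R^3)$, multiplying test functions by $\eta_k$ shows that both equations hold in all of $\R^3$. After a linear change of variables, each component of $w_*$ is therefore an entire harmonic function. Its mean square over $B_s$ is $O(s^{-1/2})$, so $w_*=0$.

The set $\R^3\setminus\ell$ is connected, and $\varphi_n$ has mean zero on a fixed ball in it. By the Poincar\'e inequality and Rellich's theorem, $\varphi_n\to0$ in $L^2_{\rm loc}(\R^3\setminus\ell)$. Testing \eqref{resc} with $\eta^2\varphi_n$, where $\eta\in C_c^\infty(\R^3\setminus\ell)$, gives
\[
\int\eta^2|w_n|^2\dif y\le C\int|\nabla\eta|^2\varphi_n^2\dif y\to0 .\qedhere
\]
\end{proof}

\subsection{Balance of the axial momentum}
In the rest of the paper $j$ denotes a function in $C_c^\infty((0,\infty))$, extended by zero. In integrals over $x$ or $z$, the functions $j$ and $j'$ are evaluated at $z/R$.

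\begin{lem}\label{lem:axial}
Suppose that $\En(R)\le CR$ for $R\ge1$, and let $\int_0^\infty j^2\dif s=1$. Then, as $R\to\infty$,
\[
T=\frac1R\int_Hj^2(\rho u_3^2+\tp)\dif x+\frac1{2R}\int_{E\cap\{r<R\}}j^2\big(\beta^2w_3^2-|w'|^2\big)\dif x+o(1).
\]
\end{lem}

\begin{proof}
Choose $g\in C_c^\infty(\R)$ with $g=1$ on $[-1,0]$ and $g(s)=\int_s^\infty j^2$ for $s\ge0$. Put $f=g(z/R)\chi(r/R)$. For large $R$ this function equals $1$ near $\overline{B_{a_0}}$. So \eqref{E2} and \eqref{QT} give
\[
T=-\int(\rho u_3u+\tp\,e_3)\cdot\nabla f\dif x .
\]
We add the identity $\int_E\rho u\cdot\nabla f\dif x=0$, which follows from \eqref{slip}, and obtain
\[
T=-\int_H(\rho u_3u+\tp\,e_3)\cdot\nabla f\dif x-\int_E(\rho w_3u+\tp\,e_3)\cdot\nabla f\dif x .
\]
In $\{z>0,\ r<R\}$ we have $\nabla f=-R^{-1}j^2e_3$. The rest of the support of $\nabla f$ lies in $R\mathcal K$ for a fixed compact set $\mathcal K\subset\R^3\setminus\ell$, and does not meet $H$ when $R$ is large.

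By \eqref{exp}, the vector $\rho w_3u+\tp\,e_3=w_3m+(w_3+\tp)e_3$ is $O(|w|^2)$. By Lemma \ref{lem:conc} with $N_n=R_n$, the set $R\mathcal K$ therefore contributes $o(1)$. The third component of this vector is
\[
\frac12\big(\beta^2w_3^2-|w'|^2\big)+O(|w|^3).
\]
The cubic term contributes $o(1)$, because $w\to0$ and $\En(R)\le CR$.
\end{proof}

\section{Non-existence of solutions with a tail of bounded width}

In this section we assume \eqref{cyl}, and we enlarge $b$ so that $H\subset\{r<b\}$. Lemma \ref{lem:rough} with $\nu=0$ gives $\En(R)\le CR$. We first show that the interstellar term in Lemma \ref{lem:axial} tends to zero.

\begin{lem}\label{lem:small}
As $R\to\infty$, $\displaystyle\int_{E\cap\{r<R\}}j^2|w|^2\dif x=o(R)$.
\end{lem}

\begin{proof}
We argue along an arbitrary sequence $R=R_n\to\infty$, with $N_n=R_n$. For $z\ge0$, put $\hat\varphi=\varphi$ in $\{r\ge b\}$ and
\[
\hat\varphi(r,\theta,z)=\varphi(b,0,z)+\frac rb\big(\varphi(b,\theta,z)-\varphi(b,0,z)\big)\quad\text{in }\{r<b\}.
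\]
This function is locally Lipschitz, and $\nabla\hat\varphi\to0$ at infinity by \eqref{pot}.

Let $I\subset(0,\infty)$ be a compact interval containing $\supp j$. Put $\Omega=\{r<2R,\ z/R\in I\}$ and $\phi=\hat\varphi-c_n$. Each point of $\Omega$ can be joined to the ball that defines $c_n$ by a path of length $O(R)$ on which the gradient is $o(1)$. Hence $\sup_\Omega|\phi|=o(R)$.

We also have $\int_\Omega|\nabla\phi|^2\dif x\le CR$. So the functions $\phi(R\,\cdot)$ are bounded in $H^1$ of the fixed cylinder $\Omega/R$. By Lemma \ref{lem:conc} they tend to zero away from the axis. By Rellich's theorem they tend to zero in $L^2(\Omega/R)$, which means that
\begin{equation}\label{L2}
R^{-2}\int_\Omega\phi^2\dif x=o(R).
\end{equation}

Now take $f=j^2\chi(r/R)\,\phi$ in \eqref{mass}. The set $\Omega\cap\{r<b\}$ has volume $O(R)$, and $\nabla f=o(1)$ on it. It therefore contributes $o(R)$ to both $\int_Em\cdot\nabla f\dif x$ and $\int_H\partial_zf\dif x$. By \eqref{L2},
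\[
\int_{\{r>b\}}j^2\chi(r/R)\,m\cdot w\dif x\le\frac CR\int_{\Omega\cap\{r>b\}}|\phi||w|\dif x+o(R)=o(R).
\]
For large $R$ we have $m\cdot w\ge\frac12\beta^2|w|^2$ in $\Omega\cap E$. The integral of $|w|^2$ over $\Omega\cap E\cap\{r<b\}$ is $o(R)$ because $w\to0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thrust}]
Let $\int_0^\infty j^2\dif s=1$. Lemmas \ref{lem:axial} and \ref{lem:small} give
\begin{equation}\label{a1}
\frac1R\int_Hj^2(\rho u_3^2+\tp)\dif x\to T .
\end{equation}
For every smooth vector field $X$ with compact support in $\{|x|>a_0\}$, equation \eqref{E2} gives
\begin{equation}\label{mom}
\int\big(\tp\di X+\rho\,(u\cdot\nabla X)\cdot u\big)\dif x=0 .
\end{equation}
Take $X=\frac12j^2\chi(r/b)\,(x',0)$. Its gradient is bounded, and its support has volume $O(R)$. In $E$ the integrand is $O(|\tp|+|u'|)=o(1)$. In $H$ it equals $j^2(\tp+\frac12\rho|u'|^2)+O(1/R)$. Hence
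\begin{equation}\label{a2}
\frac1R\int_Hj^2\Big(\tp+\frac12\rho|u'|^2\Big)\dif x\to0 .
\end{equation}
The integrals over $\Sigma_z$ in \eqref{id1} and \eqref{id2} are bounded functions of $z$. We may therefore let $j^2$ approach the indicator function of $[1,2]$ in $L^1$. Then \eqref{a1} and \eqref{a2} become \eqref{id1} and \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{E1} and \eqref{slip}, the field $\mathbf 1_H\,\rho u$ is divergence free in $\{|x|>a_0\}$. Hence
\begin{equation}\label{flux}
\int_{\Sigma_z}\rho u_3\dif x'=Q\qquad\text{for almost every }z>a_0 .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{cyl},
\[
\int_{\Sigma_z}\rho u_3^2\dif x'\ge J_0:=\frac{Q^2}{\pi b^2\,\|\rho\|_{L^\infty}}>0 .
\]
If \eqref{pinf} holds, then \eqref{id1} gives $T\ge J_0$. If instead $|u'|\le\Lambda|u_3|$ with $\Lambda<\sqrt2$, we subtract \eqref{id2} from \eqref{id1} and get $T\ge(1-\Lambda^2/2)J_0$. In both cases $T>0$.

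For a wind that is invariant under $x\mapsto-x$, the functions $\rho$ and $p$ are even and $u$ is odd. The integrand that defines $T$ in \eqref{QT} is then odd, so $T=0$.
\end{proof}

\section{Growth of the tail}

In this section we assume \eqref{graph} and \eqref{nodef}. If the left side of \eqref{law} is infinite, Theorem \ref{thm:growth} is trivial. Otherwise we fix any number $K$ larger than it. Then
\begin{equation}\label{K}
h(z,\theta)^4\le\frac{Kz^2}{\log z}\qquad\text{for large }z,
\end{equation}
and \eqref{par} holds with $\nu=1$. We have to show that $J-T\le\pi K/8$.

\subsection{Balance of the transverse momentum}

\begin{lem}\label{lem:virial}
Let $(R_n,N_n)$ be admissible. Then, with $R=R_n$ and $N=N_n$,
\begin{equation}\label{key}
\int_{E\cap\{r<R\}}j^2\,w\cdot Aw\dif x\le\pi KR\int_0^\infty s^2j'(s)^2\dif s+o(N).
\end{equation}
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$, and put
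\[
X=\frac12\,j^2\chi\Big(\frac r{\delta R}\Big)(x',0),\qquad\phi=\varphi-c_n,\qquad\psi=\chi\Big(\frac r{\delta R}\Big)\phi .
\]
All integrals below are restricted to the slab $\{z/R\in\supp j\}$. Let $Z=\{r<\delta R\}$. For large $n$, the part of $H$ in the slab lies in $Z$. Constants $C$ do not depend on $\delta$, while the terms $o(N)$ are taken at fixed $\delta$. We write \eqref{mom} as $I_H+I_E=0$, where $I_H$ and $I_E$ are the integrals over $H$ and $E$. The proof has four steps.

\emph{Step 1: the integral over the tail.} In $H$ the integrand is
\[
j^2\tp+\frac12j^2\rho|u'|^2+\frac{jj'}R\rho u_3\,x'\cdot u'\ \ge\ j^2\tp-\frac{j'^2}{2R^2}\rho u_3^2\,r^2 .
\]
By \eqref{K}, the integral of the last term is $O(R/\log R)$. By \eqref{nodef} we get $I_H\ge-o(R)$. Hence
\begin{equation}\label{IE}
I_E\le o(N).
\end{equation}

\emph{Step 2: the terms that are linear in $w$.} Since $X_3=0$ and $\rho u=e_3+m$, the integrand in $E$ is
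\[
\big(-w_3\di X+\partial_zX\cdot w\big)+(\tp+w_3)\di X+(m\cdot\nabla X)\cdot w .
\]
Because $w=\nabla\phi$, the first bracket equals $-\partial_z(\phi\di X)+\di(\phi\,\partial_zX)$.

The function $\phi$ is locally Lipschitz up to the $C^1$ surface $\{r=h\}$. So $\phi\di X$ has a compactly supported Lipschitz extension, and \eqref{mass} gives
\[
-\int_E\partial_z(\phi\di X)\dif x=\int_E\big(m\cdot w\,\di X+\phi\,m\cdot\nabla\di X\big)\dif x .
\]
The field $\phi\,\partial_zX$ points in the direction of $(x',0)$. Integration in $r$ from $h(z,\theta)$ to infinity gives
\[
\int_E\di(\phi\,\partial_zX)\dif x=-\mathcal B,\qquad\mathcal B:=\frac1R\int jj'\int_0^{2\pi}h^2\,\phi|_{r=h}\dif\theta\dif z .
\]
Therefore
\begin{equation}\label{IE2}
I_E=\int_E\Big((m\cdot w+\tp+w_3)\di X+(m\cdot\nabla X)\cdot w+\phi\,m\cdot\nabla\di X\Big)\dif x-\mathcal B .
\end{equation}

\emph{Step 3: the volume terms.} On $\{\delta R\le r\le2\delta R\}$, the integrand in \eqref{IE2} and the function $|\partial_r\psi|^2$ are bounded by $C_\delta(|w|^2+R^{-2}\phi^2)$. By Lemma \ref{lem:conc}, their integrals over this set are $o(N)$. In particular, by \eqref{adm},
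\begin{equation}\label{psi}
\int_Ej^2|\partial_r\psi|^2\dif x\le\int_{E\cap Z}j^2|w'|^2\dif x+o(N),\qquad\int_E|\partial_r\psi|^2\dif x\le CN+o(N).
\end{equation}

In $E\cap Z$ we have $\di X=j^2$ and
\[
(m\cdot\nabla X)\cdot w=\frac12j^2\,m'\cdot w'+\frac{jj'}R\,m_3\,x'\cdot w' .
\]
The last term is at most $C\delta|w|^2$ in absolute value. By \eqref{exp},
\[
m\cdot w+\tp+w_3=\frac12\,w\cdot Aw+O(|w|^3),\qquad m'\cdot w'=|w'|^2+O(|w|^3).
\]
The cubic terms contribute $o(N)$ because $w\to0$.

It remains to estimate the term $\phi\,m\cdot\nabla\di X$, which is bounded by $CR^{-1}|\phi||w|$ in $E\cap Z$. For fixed $(z,\theta)$, integration by parts gives $\int_h^\infty\psi^2r\dif r\le\int_h^\infty|\psi||\partial_r\psi|\,r^2\dif r$. Hence
\[
\int_h^\infty\psi^2\,r\dif r\le\int_h^\infty|\partial_r\psi|^2r^3\dif r\le4\delta^2R^2\int_h^\infty|\partial_r\psi|^2r\dif r .
\]
Since $\psi=\phi$ in $Z$, it follows from \eqref{psi} that this term contributes at most $C\delta N+o(N)$ in absolute value. Altogether,
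\begin{equation}\label{IE3}
I_E\ge\frac12\int_{E\cap Z}j^2\big(w\cdot Aw+|w'|^2\big)\dif x-|\mathcal B|-C\delta N-o(N).
\end{equation}

\emph{Step 4: the term on the heliopause.} Since $\psi$ vanishes for $r\ge2R$, the Cauchy--Schwarz inequality gives
\[
\big(\phi|_{r=h}\big)^2=\Big(\int_h^{2R}\partial_r\psi\dif r\Big)^2\le\log\frac{2R}h\int_h^\infty|\partial_r\psi|^2r\dif r .
\]
By Young's inequality,
\[
|\mathcal B|\le\frac12\int_Ej^2|\partial_r\psi|^2\dif x+\frac1{2R^2}\int j'^2\int_0^{2\pi}h^4\log\frac{2R}h\dif\theta\dif z .
\]
The function $\tau\mapsto\tau^4\log(2R/\tau)$ is increasing on $(0,R]$. So \eqref{K} gives
\[
h^4\log\frac{2R}h\le\Big(\frac K2+o(1)\Big)z^2
\]
uniformly in the slab. Together with \eqref{psi}, this yields
\[
|\mathcal B|\le\frac12\int_{E\cap Z}j^2|w'|^2\dif x+\frac{\pi K}2R\int_0^\infty s^2j'^2\dif s+o(N).
\]
We insert this in \eqref{IE3} and use \eqref{IE}. The result is
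\[
\int_{E\cap Z}j^2\,w\cdot Aw\dif x\le\pi KR\int_0^\infty s^2j'^2\dif s+C\delta N+o(N).
\]
By Lemma \ref{lem:conc}, replacing $Z$ by $\{r<R\}$ changes the left side by $o(N)$. Since $\delta$ is arbitrary, \eqref{key} follows.
\end{proof}

\subsection{The linear energy bound}
Lemma \ref{lem:rough} gives only $\En(R)\le CR^2$ here. We improve this by applying Lemma \ref{lem:virial} at extremal radii, chosen in the manner of P\'olya peaks.

\begin{lem}\label{lem:lin}
$\En(R)\le CR$ for $R\ge1$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:rough}, the supremum
\[
\lambda_n=\sup_{R\ge1}\frac{\En(R)}{R+R^{5/2}/n}
\]
is attained at some $R_n$. By assumption $\lambda_n\to\infty$. Put $N_n=\En(R_n)$. Then $\lambda_nR_n\le N_n\le CR_n^2$, so $R_n\to\infty$ and $R_n=o(N_n)$. The choice of $R_n$ gives
\begin{equation}\label{peak}
\En(sR_n)\le\max\{s,s^{5/2}\}\,N_n\qquad\text{for }s\ge1/R_n .
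\end{equation}
After dropping finitely many terms, the sequence $(R_n,N_n)$ is admissible.

Apply Lemma \ref{lem:virial} with a function $j$ that equals $1$ on $[\frac14,1]$. Since $R_n=o(N_n)$, the integral of $|w|^2$ over $E\cap B_{R_n}\cap\{z\ge R_n/4\}$ is $o(N_n)$. By Lemma \ref{lem:conc}, so is its integral over $\{R_n/2\le|x|\le R_n,\ z\le R_n/4\}$. Hence $\En(R_n)-\En(R_n/2)=o(N_n)$. But \eqref{peak} shows that this difference is at least $N_n/2$, a contradiction.
\end{proof}

\subsection{The lower bound for the radius}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:lin}, we may use Lemma \ref{lem:axial}, and also Lemma \ref{lem:virial} with $N_n=R_n$. Let $\int_0^\infty j^2\dif s=1$. Since $\beta^2w_3^2-|w'|^2\ge-w\cdot Aw$, these two lemmas and \eqref{nodef} give
\[
T\ge J-\frac{\pi K}2\int_0^\infty s^2j'^2\dif s .
\]
We choose $j$ nearly extremal for Hardy's inequality. Let $\zeta\in C_c^\infty(\R)$ with $\int\zeta^2=1$, and put $j(s)=(Ls)^{-1/2}\zeta(L^{-1}\log s)$. Then
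\[
\int_0^\infty j^2\dif s=1,\qquad\int_0^\infty s^2j'^2\dif s=\frac14+\frac1{L^2}\int_\R\zeta'^2 .
\]
Letting $L\to\infty$, we obtain $J-T\le\pi K/8$. The number $K$ was any number larger than the left side of \eqref{law}. Returning to the original units, we get \eqref{law}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The field $\mathbf 1_H\,\rho u$ is divergence free. So the wind is tangent to $\partial H$ for $z>z_0$, and \eqref{flux} holds. Since $u_3>0$, every streamline in the tail is a graph over $[z_0,\infty)$. The entropy and $P$ are constant along it.

It follows from $P\ge p$ and \eqref{pinf} that $P\ge p_\infty$ in the tail. The entropy is bounded there, because $\Sigma_{z_0}$ is compact. So $\rho$ is bounded below for large $z$, and $P-p\le C|u|^2$. Put $\epsilon(z)=\sup_{\Sigma_z}|p-p_\infty|$, which tends to zero. For large $z$,
\[
p_\infty-p\le\min\{\epsilon(z),\,C|u|^2\}\le C\epsilon(z)^{1/2}|u|\le C\epsilon(z)^{1/2}\rho u_3 .
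\]
By \eqref{flux}, $\int_{\Sigma_z}(p_\infty-p)\dif x'\le C\epsilon(z)^{1/2}Q$. This proves \eqref{nodef}.

Since $P\not\equiv p_\infty$, there is a stream tube with mass flux $Q_1>0$ on which $P\ge p_\infty+2d$ for some $d>0$. For large $z$ we have $C|u|^2\ge P-p\ge d$ on this tube, and hence $u_3\ge d_1$ for some $d_1>0$. Thus $J\ge d_1Q_1>0$. The last assertion now follows from Theorem \ref{thm:growth}.
\end{proof}

\end{document}
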